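\documentclass[a4paper,oneside,reqno]{amsart}
\usepackage{amssymb}
\usepackage[british]{babel}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\rmo}{\mathrm{o}}
\newcommand{\rmO}{\mathrm{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\LM}{L_{\mathrm{M},s}}

\begin{document}

\title[Superdiffusion on the square lattice]{Path Laplacians and superdiffusion
on the square lattice. A short proof by reduction to one axis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Estrada, Hameed, Langer
and Puchalska on the long-time behaviour of the diffusion generated by the
Mellin-transformed $k$-path Laplacian on $\ZZ^2$. The superdiffusive profile for
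$2<s<4$ and the Gaussian profile for $s>4$, with their explicit constants, both
follow from the leading term of the Fourier symbol on one coordinate axis.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
A particle that hops between neighbouring sites of a lattice covers a distance of
order $t^{1/2}$ in time $t$. If long hops are allowed and are frequent enough, it
spreads faster, and one speaks of superdiffusion. On a graph, hops of length $k$
are generated by the $k$-path Laplacian $L_k$, and the Mellin transform
$\sum_{k\ge1}k^{-s}L_k$ combines all lengths with rates that obey a power law.

Estrada, Hameed, Hatano and Langer \cite{PartI} showed that on the infinite path
this operator produces superdiffusion for $1<s<3$. Estrada, Hameed, Langer and
Puchalska \cite[Theorem~4.7]{PartII} then found the limiting profile on the square
lattice for all $s>2$, $s\ne4$. They express the Fourier symbol $l(p,q)$ through a
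difference quotient involving polylogarithms and expand it at the origin, uniformly
in the direction. The denominator vanishes for $|p|=|q|$, and so they need
expansions with several terms, bounds for the derivatives of the remainders, and a
separate discussion of even integers $s$.

The problem can also be approached through the local limit theory of random walks;
see \cite{GK,Rvaceva} and, for long-range walks on nilpotent groups, \cite{CKSWZ}.
For $2<s<4$ the usual way of carrying this out involves three tasks in two
dimensions. One shows that singular Riemann sums converge to the
L\'evy--Khintchine integral
\[
  \iint_{\RR^2}\frac{1-\cos(xv+yw)}{(|x|+|y|)^s}\,\rd x\,\rd y,
\]
one bounds these sums from below uniformly in the direction, and one evaluates the
integral in order to obtain the profile of \cite{PartII}.

Our aim is a proof that needs neither the expansions nor these three steps. We use
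the fact that the symbol is determined by its restriction $\lambda(p)=l(p,0)$ to
one axis, and that the same restriction bounds it from below:
\[
  l(p,q)=\frac{\sin^2\frac p2\,\lambda(p)-\sin^2\frac q2\,\lambda(q)}
              {\sin^2\frac p2-\sin^2\frac q2}\,,
  \qquad
  l(p,q)\ge\max\{\lambda(p),\lambda(q)\}.
\]
Once the leading term of $\lambda$ at $0$ is known, the identity gives the scaling
limit of $l$ in closed form, and the inequality gives a majorant for dominated
convergence. The lines $|p|=|q|$ have measure zero and can be ignored. The result
is Theorem~\ref{th:main}, which is \cite[Theorem~4.7]{PartII} in full. No result of
\cite{PartI,PartII} and no limit theorem from probability is used.

Several ingredients have a history. Fourier series whose coefficients depend only
on the $\ell^1$-norm of the index are known to be divided differences, and to be
connected with products of Poisson kernels; see Xu \cite{Xu}, Berens and Xu
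\cite{BX}, and Buhmann, J\"ager and Xu \cite{BJX}. The identity above is an instance
of this, and it can also be read off from \cite[Lemma~3.2]{PartII}. Writing a power
as a Gamma integral is a standard device for lattice sums. Our last step is the
classical Fourier argument for local limit theorems \cite{GK}, which also underlies
\cite[Lemma~4.6]{PartII}. What we add is the pairing of the identity with the
inequality, which leaves only a first-order limit in one variable to be computed.

The paper is arranged as follows. Section~\ref{sec:prelim} introduces the equation
and solves it by Fourier series. The reduction to one axis is proved in
Section~\ref{sec:symbol}. In Section~\ref{sec:asymp} we find the leading term of
$\lambda$ and deduce the theorem; a closing remark applies the same argument to the
value $s=4$, which is left out in \cite{PartII}.

\section{Preliminaries}
\label{sec:prelim}

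\noindent
Throughout, $s>2$. In the square lattice the vertex $(x,y)\in\ZZ^2$ has distance
$|x|+|y|$ from the origin, and there are $4k$ vertices at distance $k\ge1$. The
$k$-path Laplacian and its Mellin transform act in $\ell^2(\ZZ^2)$ by
\[
  (L_kf)_{x,y}:=\sum_{|x'|+|y'|=k}\bigl(f_{x,y}-f_{x+x',y+y'}\bigr),
  \qquad
  \LM:=\sum_{k=1}^\infty k^{-s}L_k .
\]
The series converges in norm because $\|L_k\|\le8k$. Hence the problem
\begin{equation}\label{cauchy}
  u'(t)=-\LM u(t),\qquad u(0)=\mathbf e_{0,0},
\end{equation}
where $\mathbf e_{0,0}$ is the indicator function of the origin, has the unique
solution $u(t)=e^{-t\LM}\mathbf e_{0,0}$.

Put $Q:=[-\pi,\pi]^2$. The map $f\mapsto\sum_{x,y}f_{x,y}e^{-i(xp+yq)}$ is unitary
from $\ell^2(\ZZ^2)$ onto $L^2(Q,\rd p\,\rd q/4\pi^2)$. It sends $\mathbf e_{0,0}$
to $1$ and turns the shift by $(x',y')$ into multiplication by $e^{i(x'p+y'q)}$.
Pairing opposite shifts, we see that $\LM$ becomes multiplication by the
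\emph{symbol}
\begin{equation}\label{symbol}
  l(p,q):=\sum_{(x,y)\ne(0,0)}\frac{1-\cos(xp+yq)}{(|x|+|y|)^s}\,,
\end{equation}
which is continuous since the series converges uniformly. Therefore
\begin{equation}\label{solution}
  u_{x,y}(t)=\frac1{4\pi^2}\iint_Q e^{i(xp+yq)}e^{-tl(p,q)}\,\rd p\,\rd q .
\end{equation}
We write
\[
  \lambda(p):=l(p,0)=l(0,p).
\]
Besides the Gamma and Gaussian integrals we shall need Euler's integral
\cite[5.12.3 and 5.5.3]{nist},
\begin{equation}\label{euler}
  \int_0^\infty\frac{\tau^{\beta-1}}{1+\tau}\,\rd\tau=\frac{\pi}{\sin\pi\beta}\,,
  \qquad 0<\beta<1 .
\end{equation}

\section{Reduction of the symbol of the Mellin-transformed $k$-path Laplacian
to one axis}
\label{sec:symbol}

\noindent
An exponential function of $|x|+|y|$ is a product of a function of $x$ and a
function of $y$. We therefore begin by writing the power in \eqref{symbol} as a
superposition of exponentials. From now on we abbreviate
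\[
  a:=\sin^2\frac p2\,,\qquad b:=\sin^2\frac q2\,.
\]

\begin{lemma}\label{le:integral}
There is a bounded continuous function $m:(0,\infty)\to(0,\infty)$, depending only
on $s$, such that $m(\sigma)\to1$ as $\sigma\to0$ and
\begin{equation}\label{integral}
  l(p,q)=\frac{2^{s-1}}{\Gamma(s)}\int_0^\infty
  \biggl[1-\frac{\sigma}{\sigma+a}\cdot\frac{\sigma}{\sigma+b}\biggr]
  m(\sigma)\,\sigma^{\frac s2-2}\,\rd\sigma .
\end{equation}
\end{lemma}

\begin{proof}
Let $r>0$ and $\sigma=\sinh^2r$. Summation of two geometric series gives
\[
  \sum_{x\in\ZZ}e^{-2r|x|}e^{ixp}=\frac{\sinh2r}{\cosh2r-\cos p}
  =\coth r\cdot\frac{\sigma}{\sigma+a}\,,
\]
and consequently
\[
  \sum_{(x,y)\ne(0,0)}e^{-2r(|x|+|y|)}\bigl(1-\cos(xp+yq)\bigr)
  =\coth^2r\,\biggl[1-\frac{\sigma}{\sigma+a}\cdot\frac{\sigma}{\sigma+b}\biggr];
\]
note that the omitted term is zero. Multiply by $2^sr^{s-1}/\Gamma(s)$ and integrate
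over $r>0$. The terms are non-negative and
$\int_0^\infty r^{s-1}e^{-2rk}\,\rd r=\Gamma(s)(2k)^{-s}$, so the left-hand side
becomes $l(p,q)$. On the right-hand side, $\rd\sigma=2\sinh r\cosh r\,\rd r$ yields
\eqref{integral} with
\begin{equation}\label{defm}
  m(\sinh^2r)=\Bigl(\frac{r}{\sinh r}\Bigr)^{s-1}\cosh r .
\end{equation}
This continuous function tends to $1$ as $r\to0$ and, since $s>2$, to $0$ as
$r\to\infty$. In particular it is bounded.
\end{proof}

The two relations announced in the introduction are already present in the
integrand.

\begin{lemma}\label{le:axis}
For all $(p,q)\in Q$,
\begin{align}
  (a-b)\,l(p,q)&=a\lambda(p)-b\lambda(q), \label{identity}\\
  l(p,q)&\ge\max\{\lambda(p),\lambda(q)\}. \label{inequality}
\end{align}
\end{lemma}

\begin{proof}
Denote the square bracket in \eqref{integral} by $K(a,b)$. Then
\[
  (a-b)K(a,b)=\frac{(a^2-b^2)\sigma+ab(a-b)}{(\sigma+a)(\sigma+b)}
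  =\frac{a^2}{\sigma+a}-\frac{b^2}{\sigma+b}=aK(a,0)-bK(0,b).
\]
Moreover, $K$ increases in each variable, so $K(a,b)\ge K(a,0)$ and
$K(a,b)\ge K(0,b)$. Now integrate as in \eqref{integral}.
\end{proof}

\section{Normal diffusion and superdiffusion on the square lattice}
\label{sec:asymp}

\noindent
We first determine the leading term of $\lambda$ at the origin. This is the only
step in which the two ranges of $s$ need different arguments. Set
\begin{equation}\label{constants}
  \alpha:=\min\{s-2,2\},\qquad
  c_s:=\begin{cases}
    -\dfrac{2\pi}{\Gamma(s)\sin\frac{\pi s}2}\,, & 2<s<4,\\[3ex]
    \dfrac{\zeta(s-1)+2\zeta(s-3)}{3}\,, & s>4,
  \end{cases}
\end{equation}
and observe that $c_s>0$. In \cite{PartII} the two constants are called $C_s$ and
$\gamma_s$.

\begin{lemma}\label{le:limit}
If $s\ne4$, then $\lambda(p)/|p|^\alpha\to c_s$ as $p\to0$.
\end{lemma}

\begin{proof}
Let $2<s<4$. Put $q=0$ in \eqref{integral} and substitute $\sigma=a\tau$. Since $m$
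is bounded, dominated convergence and \eqref{euler} give
\[
  \frac{\lambda(p)}{(4a)^{\alpha/2}}
  =\frac{2}{\Gamma(s)}\int_0^\infty m(a\tau)\,\frac{\tau^{\frac\alpha2-1}}{1+\tau}\,\rd\tau
  \;\longrightarrow\;\frac{2\pi}{\Gamma(s)\sin\frac{\pi\alpha}2}=c_s ,
\]
and the claim follows because $4a/p^2\to1$.

Let $s>4$. The quotient $(1-\cos xp)/p^2$ lies between $0$ and its limit $x^2/2$,
and
\[
  \sum_{|x|+|y|=k}\frac{x^2}2=k^2+2\sum_{j=1}^{k-1}j^2=\frac{2k^3+k}3\,.
\]
Dominated convergence in \eqref{symbol} shows that $\lambda(p)/p^2$ tends to
$\sum_{k\ge1}(2k^3+k)/(3k^s)=c_s$.
\end{proof}

We can now prove the theorem of Estrada, Hameed, Langer and Puchalska. It says that
the solution spreads on the scale $t^{1/\alpha}$, which is superdiffusive for
$2<s<4$ and diffusive for $s>4$.

\begin{theorem}\label{th:main}
Let $s>2$, $s\ne4$, and let $\alpha$ and $c_s$ be given by \eqref{constants}. The
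solution of \eqref{cauchy} satisfies
\[
  u_{x,y}(t)=t^{-\frac2\alpha}F_s\bigl(t^{-\frac1\alpha}x,t^{-\frac1\alpha}y\bigr)
  +\rmo\bigl(t^{-\frac2\alpha}\bigr),\qquad t\to\infty,
\]
uniformly in $x,y\in\ZZ$, where
\begin{align*}
  F_s(\xi,\eta)&:=\frac1{4\pi^2}\iint_{\RR^2}e^{i(\xi v+\eta w)}e^{-h(v,w)}\,\rd v\,\rd w,\\[1ex]
  h(v,w)&:=\begin{cases}
    c_s\dfrac{|v|^{\alpha+2}-|w|^{\alpha+2}}{v^2-w^2}\,, & |v|\ne|w|,\\[2ex]
    \frac{\alpha+2}2\,c_s|v|^\alpha, & |v|=|w|.
  \end{cases}
\end{align*}
For $2<s<4$ the exponent $\alpha+2$ equals $s$. For $s>4$ one has
$h(v,w)=c_s(v^2+w^2)$ and
\begin{equation}\label{gauss}
  F_s(\xi,\eta)=\frac1{4\pi c_s}\exp\Bigl(-\frac{\xi^2+\eta^2}{4c_s}\Bigr).
\end{equation}
\end{theorem}

\begin{proof}
Put $\eps:=t^{-1/\alpha}$ and $(p,q)=(\eps v,\eps w)$. Define
$\varphi_t(v,w):=e^{-tl(p,q)}$ if $(p,q)\in Q$, and $\varphi_t(v,w):=0$ otherwise.

Fix $v,w$ with $|v|\ne|w|$ and let $t\to\infty$. Then $4a/\eps^2\to v^2$ and, by
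Lemma~\ref{le:limit}, $t\lambda(p)\to c_s|v|^\alpha$; the same holds with $b,q,w$ in
place of $a,p,v$. Thus $a\ne b$ for large $t$, and \eqref{identity} gives
\[
  tl(p,q)=\frac{a\,t\lambda(p)-b\,t\lambda(q)}{a-b}\;\longrightarrow\;h(v,w).
\]
Hence $\varphi_t\to e^{-h}$ almost everywhere.

For $0<|p|\le\pi$ the function $\lambda(p)/|p|^\alpha$ is continuous, and it is
positive because $\lambda(p)\ge1-\cos p$. As its limit at $0$ is positive too, it
has a lower bound $\delta>0$. By \eqref{inequality},
\[
  0\le\varphi_t(v,w)\le\exp\bigl(-\delta\max\{|v|,|w|\}^\alpha\bigr),
  \qquad v,w\in\RR,\; t>0 .
\]
By dominated convergence, $e^{-h}$ is integrable and $\varphi_t\to e^{-h}$ in
$L^1(\RR^2)$. In the variables $v,w$, formula \eqref{solution} reads
\[
  \eps^{-2}u_{x,y}(t)
  =\frac1{4\pi^2}\iint_{\RR^2}e^{i(\eps xv+\eps yw)}\varphi_t(v,w)\,\rd v\,\rd w ,
\]
and therefore
\[
  \sup_{x,y\in\ZZ}\bigl|\eps^{-2}u_{x,y}(t)-F_s(\eps x,\eps y)\bigr|
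  \le\frac1{4\pi^2}\bigl\|\varphi_t-e^{-h}\bigr\|_{L^1(\RR^2)}\;\longrightarrow\;0 .
\]
For $s>4$ we have $\alpha=2$, so $h(v,w)=c_s(v^2+w^2)$, and \eqref{gauss} is the
Fourier transform of a Gaussian.
\end{proof}

\begin{remark}
Section~\ref{sec:symbol} also applies to $s=4$, where it leads to the logarithmic
correction familiar from random walks whose variance just fails to be finite. In
this case \eqref{defm} shows that $m(\sigma)=1+\rmO(\sigma)$ as $\sigma\to0$ and
$m(\sigma)=\rmO(\sigma^{-1/2})$ as $\sigma\to\infty$. Hence, as $p\to0$,
\[
  \lambda(p)=\frac{4a}3\int_0^\infty\frac{m(\sigma)}{\sigma+a}\,\rd\sigma
  =\frac{4a}3\Bigl(\ln\frac1a+\rmO(1)\Bigr)\sim\frac23\,p^2\ln\frac1{|p|}\,.
\]
Take $\eps:=(t\ln t)^{-1/2}$ with $t\ge e$, and define $\varphi_t$ as before. Then
$t\lambda(\eps v)\to v^2/3$, so $\varphi_t\to e^{-(v^2+w^2)/3}$ almost everywhere by
\eqref{identity}. Continuity and positivity give $\delta>0$ such that
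$\lambda(p)\ge\delta p^2\ln(e\pi/|p|)$ for $0<|p|\le\pi$. Since
$v\mapsto v\ln(e\pi/(\eps v))$ increases on $[1,\pi/\eps]$, we obtain
\[
  t\lambda(\eps v)\ge\frac{\delta|v|}{\ln t}\,\ln\frac{e\pi}\eps\ge\frac\delta2|v|,
  \qquad 1\le|v|\le\frac\pi\eps\,.
\]
By \eqref{inequality}, $\varphi_t$ has the integrable majorant
$\exp\bigl(\frac\delta2(1-\max\{|v|,|w|\})\bigr)$. The last step of the preceding
proof now yields
\[
  u_{x,y}(t)=\frac3{4\pi t\ln t}\exp\Bigl(-\frac{3(x^2+y^2)}{4t\ln t}\Bigr)
  +\rmo\Bigl(\frac1{t\ln t}\Bigr),\qquad t\to\infty,
\]
uniformly in $x,y\in\ZZ$.
\end{remark}

\end{document}
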